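\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Notation}[Proposition]{Notation}
\newcommand{\PP}{\mathbb{P}}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\title{\bf Canonical maps of degree 10, 12, 14 from three plane cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen Bin constructed eight types of surfaces of general type with canonical map of degree $10$, $12$ or $14$ and prescribed irregularity. We give a short uniform proof of his theorem. To three plane cubics, each the union of a line and a conic, we attach a surface whose invariants are found by counting the common points of the cubics. All eight cases come from three configurations on at most four points. We also construct, independently, a surface with canonical map of degree $14$ and irregularity $2$, the case he left open.
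\end{abstract}

\blfootnote{\textbf{Mathematics Subject Classification (2010):} 14J29.}
\blfootnote{\textbf{Key words:} Surfaces of general type, Canonical maps, Double planes.}

\section{Introduction}

Let $X$ be a minimal complex surface of general type whose canonical map is generically finite of degree $d$. By results of A.~Beauville \cite{Be} and G.~Xiao \cite{Xi}, the surfaces with $d>8$ have bounded invariants, and examples are scarce. Early ones are due to U.~Persson \cite{Pe} ($d=16$) and S.~L.~Tan \cite{Ta} ($d=9$). C.~Rito found a regular surface with $d=12$ \cite{Ri1} and a surface with $d=16$, $q=2$ \cite{Ri2}. F.~Fallucca and C.~Gleissner \cite{FG,Fa} obtained $d=10,12,14$, among other values, on quotients of products of curves. These quotients are regular and have $K_X^2>d$. See \cite{MP} for a survey.

The inequalities $d(p_g-2)\le K_X^2\le 9(1-q+p_g)$ force $q\le2$ as soon as $d\ge10$. For $d=10,12,14$, Nguyen Bin realized all the remaining pairs $(d,q)$ except one. Our aim is a simpler proof of his result.

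\begin{Theorem}[{\cite[Theorem 1]{Bin}}]\label{main}
Each row of the following table is realized by a minimal surface of general type $X$ whose canonical map is a morphism of degree $d$.
\[
\begin{array}{|c|c|c|c|c|}
\hline
d&q(X)&p_g(X)&K_X^2&|K_X|\\ \hline
10&0&3&10&\text{base point free}\\
10&1&3&10&\text{base point free}\\
10&2&3&12&\text{non-zero fixed part}\\
12&0&3&12&\text{base point free}\\
12&1&3&12&\text{base point free}\\
12&2&3&12&\text{base point free}\\
14&0&3&14&\text{base point free}\\
14&1&3&14&\text{base point free}\\ \hline
\end{array}
\]
\end{Theorem}

The idea is as follows. Take cubic forms $c_i=l_ia_i$ for $i=1,2,3$, with $l_i$ linear and $a_i$ quadratic, and let $X$ be the minimal surface with function field
\begin{equation}\label{field}
\mathbb{K}=\mathbb{C}(x,y)\left(\sqrt{c_1/c_3},\ \sqrt{c_2/c_3},\ \sqrt{a_1a_2a_3}\right).
\end{equation}
The numbers $p_g$ and $q$ are birational invariants, so they can be read off from the seven double planes that $X$ dominates. In our situation three of these are K3 surfaces and four are ruled. Hence $p_g=3$, and $q$ counts the irrational ruled ones. The canonical map turns out to be $(\sqrt{c_1}:\sqrt{c_2}:\sqrt{c_3})$, so we have a commutative diagram
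\[
\xymatrix@C=6em{X\ar[r]^{\varphi_{|K_X|}}\ar[d]_{8:1}&\PP^2\ar[d]^{(u_1^2:u_2^2:u_3^2)}\\
\PP^2\ar@{.>}[r]^{(c_1:c_2:c_3)}&\PP^2.}
\]
If the net of cubics has $n$ simple base points, then $4d=8(9-n)$. The degrees $14,12,10$ thus correspond to $n=2,3,4$, and with so few points general position is easy to check.

Our surfaces are $\mathbb{Z}_2^3$-covers of the same kind as those of \cite{Bin}. The four with $q=1$ or $(d,q)=(12,2)$ are in fact his surfaces. Bidouble covers of del Pezzo surfaces branched on three anticanonical curves appear in \cite[\S4.2]{MP}, and the idea of following them by a double cover that adds no canonical forms is taken from \cite{Bin}. Imposing multiple points on the branch curve is a standard device \cite{Ca}. What is new is the description \eqref{field} and the resulting Proposition~\ref{cover}, which computes the invariants in all cases at once. It replaces the eight sets of building data in \cite{Bin}, the cohomology of their line bundles, and the formulas for resolving singular abelian covers. We use neither the structure theory of abelian covers \cite{Pa} nor any result of \cite{Bin}.

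In Section~\ref{extra}, which plays no role in the proof of Theorem~\ref{main}, we supply the missing pair. As far as we know, this example is new.

\begin{Theorem}\label{open}
There is a minimal surface of general type with $d=14$, $q=2$, $p_g=3$ and $K_X^2=16$.
\end{Theorem}

\section{Notation and coverings defined by three cubics}

\subsection{Notation and conventions}

We work over $\mathbb{C}$ and write $\equiv$ for linear equivalence. Ternary forms are regarded as functions of affine coordinates $x,y$, the line at infinity being general. A multiple point of a curve is \emph{ordinary} if its branches are smooth with distinct tangents. The following shorthand will describe all our examples.

\begin{Notation}\label{symbols}
Fix $n\in\{2,3,4\}$ and points $P_1,\dots,P_n\in\PP^2$, no three collinear. For $I\subset\{1,2,3,4\}$, we denote by $\ell_I$ (if $|I|\le2$) a general line, and by $\gamma_I$ a general conic, through the points $P_i$ with $i\in I$ and $i\le n$. Indices larger than $n$ are thus ignored. Each occurrence of a symbol stands for an independent choice.
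\end{Notation}

\begin{Proposition}\label{position}
Let $C$ be a sum of curves $\ell_I$ and $\gamma_I$ in which no line $P_iP_j$ is repeated. Then $C$ is reduced, it is ordinary at each $P_i$, and its other singular points are nodes. A summand passes through $P_i$ only if $i$ is one of its indices.
\end{Proposition}

\begin{proof}
Blow up $P_1,\dots,P_n$. The strict transforms of two lines $P_iP_j$ meet only if their pairs of indices are disjoint, and four indices do not contain three disjoint pairs. So these lines and the exceptional curves form a normal crossings divisor. The strict transform of any other summand is a general member of a base point free system: the lines through at most one point, or the conics through at most four points with no three collinear. By Bertini's theorem, adding these curves one at a time preserves normal crossings.
\end{proof}

\subsection{Double planes}

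\begin{Proposition}\label{double}
Let $B=\{f=0\}$ be a reduced plane curve of degree $2m$, and let $S$ be a smooth projective model of the surface $w^2=f$.
\begin{enumerate}
\item If $B$ is a sextic whose singularities are nodes or ordinary triple points, then $p_g(S)=1$ and $q(S)=0$.
\item If $B$ has a point of multiplicity $2m-2$ or $2m-1$, then $p_g(S)=q(S)=0$.
\item If $B$ consists of four concurrent lines, then $p_g(S)=0$ and $q(S)=1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
These facts are classical. In case 1 the double plane has only rational double points, and its minimal resolution is a K3 surface \cite[III.7 and V.22]{BHPV}. In case 2 a general line through the point meets $B$ transversally in one or two further points, so its preimage is an irreducible rational curve. Thus $S$ has a linear pencil of rational curves, and it is rational by Noether's theorem. In case 3, put the common point at the origin. The equation becomes $(w/x^2)^2=f(1,y/x)$, so $S$ is birational to the product of an elliptic curve and $\PP^1$.
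\end{proof}

\subsection{The covering}

Consider three lines $L_i=\{l_i=0\}$ and three conics $Q_i=\{a_i=0\}$, possibly line pairs. Put $c_i=l_ia_i$ and
\[
C_i=L_i+Q_i,\qquad C=C_1+C_2+C_3,\qquad Q=Q_1+Q_2+Q_3,\qquad \Sigma=C_1\cap C_2\cap C_3 .
\]
We call the configuration \emph{admissible} if
\begin{enumerate}
\item[(a)] $C$ is reduced, has an ordinary triple or quadruple point at each point of $\Sigma$, and has only nodes elsewhere;
\item[(b)] $Q$ has a quadruple point.
\end{enumerate}
We attach three numbers to it:
\begin{itemize}
\item $n$ is the number of points of $\Sigma$;
\item $k$ is the number of quartics among
\begin{equation}\label{quartics}
Q_1+L_2+L_3,\qquad L_1+Q_2+L_3,\qquad L_1+L_2+Q_3
\end{equation}
that consist of four concurrent lines;
\item $e$ is the number of triple points of $C$ at which $Q$ has odd multiplicity.
\end{itemize}

\begin{Proposition}\label{cover}
For an admissible configuration with $n\le 8$, the field \eqref{field} is the function field of a minimal surface of general type $X$ with
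\[
p_g(X)=3,\qquad q(X)=k,\qquad d=2(9-n),\qquad K_X^2=d+2e .
\]
The moving part of $|K_X|$ is base point free, so the canonical map is a morphism. The fixed part is zero if and only if $e=0$.
\end{Proposition}

\begin{proof}
\emph{Step 1: $p_g$ and $q$.} Up to squares, the seven non-empty products of the radicands in \eqref{field} are the equations of the three sextics $C_i+C_j$, the sextic $Q$, and the three quartics \eqref{quartics}. None of them is a square, so $\mathbb{K}$ is Galois over $\mathbb{C}(x,y)$ with group $\mathbb{Z}_2^3$.

This group acts on the holomorphic $p$-forms ($p=1,2$) of any smooth projective model of $\mathbb{K}$. The forms fixed by a subgroup are the holomorphic forms of a smooth model of the quotient. As $\PP^2$ has none, the eigenspace of a non-trivial character is the space of holomorphic $p$-forms of the corresponding double plane. Hence $p_g$ and $q$ are the sums of those of the seven double planes.

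Now apply Proposition~\ref{double}. By (a), each $C_i+C_j$ falls under case 1, since the third cubic passes through every point of $\Sigma$. By (b), $Q$ falls under case 2. Each quartic \eqref{quartics} is singular where its two lines $L_i,L_j$ meet, so it falls under case 2 or case 3, the latter occurring $k$ times. Therefore $p_g=3$ and $q=k$.

\smallskip
\emph{Step 2: a smooth model.} Let $\sigma\colon Y\to\PP^2$ be the blow-up of $\Sigma$, with exceptional curves $E_P$, and put
\[
D_i=\sigma^*C_i-\sum_{P\in\Sigma}E_P\in|-K_Y|,\qquad D=D_1+D_2+D_3 .
\]
At a point of $\Sigma$ the three cubics have multiplicities $1,1,1$ or, in some order, $2,1,1$. So $D$ is the strict transform of $C$ plus the curves $E_P$ over the quadruple points. Let $Z$ be the sum of the $E_P$ over the triple points counted by $e$. By (a), $D+Z$ is a reduced normal crossings divisor. In particular $D_1\cap D_2\cap D_3=\emptyset$, so $-K_Y$ is nef.

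The normalization $\overline X$ of $Y$ in $\mathbb{K}$ is branched, with index $2$, along the curves on which some radicand has odd order. The functions $c_i/c_3$ have divisors $D_i-D_3$, and so they contribute exactly $D$. The function $a_1a_2a_3$ has order $\operatorname{mult}_PQ$ along $E_P$, so outside $D$ it contributes exactly $Z$. The branch divisor is therefore $D+Z$.

Take local analytic coordinates $s,t$ on $Y$ in which $D+Z\subset\{st=0\}$. Each radicand is a square times a monomial in $s,t$. So $\overline X$ is locally either smooth or the node $w^2=st$. Let $X$ be its minimal resolution and $\pi\colon X\to Y$ the induced map, of degree $8$. The resolution of a node is crepant, so the Hurwitz formula gives
\begin{equation}\label{hurwitz}
K_X\equiv\pi^*K_Y+R,\qquad\text{where } 2R=\pi^*(D+Z).
\end{equation}

\smallskip
\emph{Step 3: the canonical system.} Consider
\[
\varphi=\left(\sqrt{c_1/c_3}:\sqrt{c_2/c_3}:1\right)\colon X\dashrightarrow\PP^2 .
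\]
Over $Y\setminus D_j$ the functions $\sqrt{c_i/c_j}\in\mathbb{K}$ are regular, because their squares are. These three open sets cover $Y$, so $\varphi$ is a morphism. The pull-backs $M_1,M_2,M_3$ of the coordinate lines satisfy $2M_i=\pi^*D_i$. Their common class $M$ therefore satisfies $2M\equiv-\pi^*K_Y$, and
\[
\deg\varphi=M^2=\tfrac84K_Y^2=2(9-n)>0 .
\]
By \eqref{hurwitz}, $R=M_1+M_2+M_3+N$, where $N$ is the effective divisor with $2N=\pi^*Z$. Hence
\[
K_X\equiv-2M+3M+N=M+N .
\]
Since $p_g(X)=3$, the net $\varphi^*|\mathcal{O}_{\PP^2}(1)|+N$ is the whole of $|K_X|$. So $\varphi$ is the canonical map and $N$ is the fixed part, which vanishes exactly when $e=0$.

Finally, $2K_X\equiv\pi^*(Z-K_Y)$. The divisor $Z-K_Y$ is nef, because $-K_Y$ is nef and $(Z-K_Y)E_P=-1+1=0$ for every component $E_P$ of $Z$. Thus $K_X$ is nef and
\[
K_X^2=2(Z-K_Y)^2=2(9-n+e)>0,
\]
so $X$ is minimal and of general type.
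\end{proof}

\section{Constructions of the regular surfaces}

We use Notation~\ref{symbols}. In each of the three configurations of this section and the next, no line $P_iP_j$ is repeated, every $P_i$ lies on all three cubics and on at most four components of $C$, and $P_1$ is a quadruple point of $Q$. By Proposition~\ref{position}, each configuration is therefore admissible, with $\Sigma=\{P_1,\dots,P_n\}$. It only remains to read off $k$ and $e$.

For $n=2,3,4$, take
\[
\begin{array}{lll}
L_1=\ell_2,& L_2=\ell_{34},& L_3=\ell_\emptyset,\\
Q_1=\ell_{13}+\ell_{14},\quad& Q_2=\gamma_{12},\quad& Q_3=\gamma_{1234}.
\end{array}
\]
The curves through the marked points, listed with multiplicity, are
\[
P_1:\ Q_1,Q_1,Q_2,Q_3;\qquad P_2:\ L_1,Q_2,Q_3;\qquad P_3,P_4:\ Q_1,L_2,Q_3 .
\]
The only quadruple point is $P_1$, and it lies on no $L_i$, so $k=0$. At every triple point $Q$ has multiplicity $2$, so $e=0$. Proposition~\ref{cover} gives the three rows of Theorem~\ref{main} with $q=0$ and $d=K_X^2=14,12,10$.

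\section{Constructions of the irregular surfaces}

\subsection{The surfaces with $q=1$}

For $n=2,3,4$, take
\[
\begin{array}{lll}
L_1=\ell_2,& L_2=\ell_{34},& L_3=\ell_2,\\
Q_1=\ell_{13}+\ell_{14},\quad& Q_2=\ell_{12}+\ell_2,\quad& Q_3=\gamma_{134}.
\end{array}
\]
The incidences are
\[
P_1:\ Q_1,Q_1,Q_2,Q_3;\qquad P_2:\ L_1,Q_2,Q_2,L_3;\qquad P_3,P_4:\ Q_1,L_2,Q_3 .
\]
Now $L_1+Q_2+L_3$ consists of four lines through $P_2$. Thus $k=1$, and again $e=0$. We get the three rows with $q=1$ and $d=K_X^2=14,12,10$.

\subsection{The surfaces with $q=2$ and $d=12,10$}

For $n=3,4$, take
\[
\begin{array}{lll}
L_1=\ell_{23},& L_2=\ell_3,& L_3=\ell_2,\\
Q_1=\ell_1+\ell_{14},\quad& Q_2=\ell_{12}+\ell_{24},\quad& Q_3=\ell_{13}+\ell_{34}.
\end{array}
\]
The incidences are
\[
\begin{array}{ll}
P_1:\ Q_1,Q_1,Q_2,Q_3;\qquad& P_2:\ L_1,Q_2,Q_2,L_3;\\
P_3:\ L_1,L_2,Q_3,Q_3;& P_4:\ Q_1,Q_2,Q_3 .
\end{array}
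\]
The points $P_2$ and $P_3$ give $k=2$. For $n=3$ there is no triple point, so $e=0$, $d=K_X^2=12$, and $|K_X|$ is base point free. For $n=4$ the only triple point is $P_4$, where $Q$ has multiplicity $3$. So $e=1$, $d=10$, $K_X^2=12$, and $|K_X|$ has a non-zero fixed part. This completes the proof of Theorem~\ref{main}.\qed

\subsection{A surface with $d=14$ and $q=2$}\label{extra}

We now prove Theorem~\ref{open}. As in \cite{FG}, we use a free quotient of a product of curves whose canonical system has base points.

Let $H$ be a curve of genus $2$, with hyperelliptic involution $p\mapsto p'$. For $0\ne\delta\in\operatorname{Pic}^0(H)$, let $\Delta_\delta$ be the unique divisor in $|K_H+\delta|$.

\begin{Proposition}\label{torsion}
There is $\eta\in\operatorname{Pic}^0(H)$ of order $6$ such that $\Delta_\eta$, $\Delta_{-\eta}$ and $\Delta_{-2\eta}$ are pairwise disjoint.
\end{Proposition}

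\begin{proof}
If $\theta$ has order $3$ and $\Delta_\theta=2p$, then $6p\equiv3K_H$, so $p$ is an inflection point of $|3K_H|$. This system has degree $6$ and dimension $4$, so by the Pl\"ucker formula it has at most $5(6+4)=50$ inflection points. There are $80$ classes of order $3$. We can therefore choose $\eta$ of order $6$ with $\Delta_{2\eta}$ reduced.

Write $\Delta_\eta=p+r$. Then $r\neq p'$, since $\eta\ne0$. Also $r\ne r'$, since $2r\equiv K_H$ would give $\Delta_{2\eta}=2p$. Likewise $p\neq p'$. Hence $\Delta_{-\eta}=p'+r'$ is disjoint from $\Delta_\eta$.

If $\Delta_{-2\eta}=p+s$, then $r-s\equiv3\eta$ has order $2$, which forces $r=r'$. If $\Delta_{-2\eta}=p'+s$, then $p'+s\equiv2p'+2r'-K_H$, that is, $p+s\equiv2r'$, which forces $p=r'$ or $r=r'$. All of these are excluded, and the same argument applies with $p$ and $r$ exchanged.
\end{proof}

Let $F$ be the smooth quartic $y^3z=x^4+z^4$. In the chart $z=1$ put $\tau(x,y)=(-x,\omega y)$, where $\omega$ is a primitive cube root of unity, and let $\zeta=-\omega$. The forms
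\[
\alpha_1=dx/y^2,\qquad \alpha_{-2}=x\,dx/y^2,\qquad \alpha_{-1}=dx/y
\]
are a basis of $H^0(K_F)$. Their divisors are cut out by $z$, $x$, $y$ respectively, and $\tau^*\alpha_j=\zeta^j\alpha_j$.

Let $\widetilde H\to H$ be the \'etale $\mathbb{Z}_6$-cover defined by $\eta$, of genus $7$. Choose the generator $g$ of its group so that $H^0(K_H+j\eta)$ is the $\zeta^{-j}$-eigenspace of $g^*$ on $H^0(K_{\widetilde H})$. For $j=1,-2,-1$ this eigenspace is spanned by a form $\beta_j$, whose divisor is the pull-back of $\Delta_{j\eta}$.

The automorphism $(g,\tau)$ generates a free action of $\mathbb{Z}_6$ on $\widetilde H\times F$. The quotient $X$ is smooth, $K_X$ is ample, and $K_X^2=2\cdot12\cdot4/6=16$. The invariant $1$-forms come from $H$, so $q(X)=2$. The invariant $2$-forms are spanned by the three forms $\beta_j\wedge\alpha_j$, so $p_g(X)=3$.

By Proposition~\ref{torsion}, at most one $\beta_j$ vanishes at any point of $\widetilde H$. So at a common zero of the three $2$-forms, two of $x,y,z$ vanish. On $F$ this happens only at $(0:1:0)$, where $x$ is a local parameter and $z$ vanishes to order $4$. At such a common zero the three forms are, up to units, $x^4$, $x$ and $\beta_{-1}$. Two general combinations of them generate the ideal $(x,\beta_{-1})$. The base scheme has length $12$ on $\widetilde H\times F$, hence length $2$ on $X$. Thus two general canonical curves of $X$ meet in $16-2=14$ points outside the base locus, and the canonical map has degree $14$.\qed

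\end{document}
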